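# Unbounded Enhancement of Induced p-wave Pairing in Imbalanced Fermi Gases in a Strong Synthetic Gauge Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the pairing induced by particle-hole fluctuations in a three-dimensional imbalanced Fermi gas with spin-orbit coupling. We work at second order in the scattering length $a$ and keep all spinor factors. An earlier calculation found an enhancement that peaks at a small spin-orbit strength $\alpha=\lambda/v_F$. We show that the second-order coupling constant, which sets the exponent of the gap, in fact grows without bound. For Rashba coupling and any fixed polarization $P<1$, it grows as $(1-P^2)\,\alpha^{1/2}\ln\alpha\,(k_Fa)^2$. We obtain the first two terms of the expansion and show that the leading induced state is a polar $p_z$ state with $j_z=\pm1$. For gauge fields with a spherical spectrum, including that of the earlier calculation, the growth is as $\alpha^5$.

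## I. Introduction

A sufficiently imbalanced Fermi gas cannot form ordinary s-wave pairs. It can still become superfluid through the Kohn-Luttinger mechanism [1], in which each species polarizes the other. At weak coupling the gap and the critical temperature behave as

$$
\Delta\sim T_c\sim E_F\,e^{-1/\Lambda},\qquad \Lambda=C\,(k_Fa)^2, \tag{1}
$$

where $k_F=(3\pi^2n)^{1/3}$ and $n$ is the total density. Without spin-orbit coupling the pairing is p-wave. Its coupling is largest at intermediate imbalance, where $\Lambda\simeq0.11\,(2k_F^\uparrow a/\pi)^2$ [2,3]. Since $k_F^\uparrow\le2^{1/3}k_F$, no choice of imbalance raises $C$ above $0.075$.

Caldas and Continentino [4] proposed a synthetic gauge field as a way to increase this gap. They used a helicity-band polarization function without spinor overlaps and expanded it at small $\alpha=\lambda/v_F$. They found a maximum near $\alpha=0.14$. At $k_Fa=-0.8$ their gap rises from about $10^{-16}E_F$ to $10^{-14}E_F$, which is an increase of about 15% in $\Lambda$.

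The calculations known to us that keep the full spin structure are two-dimensional. Vafek and Wang [5] found that Rashba coupling enhances pairing in the repulsive gas. Wang [6] followed the unpolarized gas numerically to low density, and found a growing coupling in the channel $j_z=\pm2$. Lake et al. [7] treated the polarized gas at weak Rashba coupling, and found that the symmetry of the state changes while the leading exponent does not. Dalal, Ruhman and Kozii [8] studied spin-orbit terms that break the point group. In their models $T_c$ passes through a maximum and then decays.

Here we solve the polarized three-dimensional problem at large $\alpha$. For Rashba coupling at fixed density and polarization $P<1$, we find

$$
C=A\,(1-P^2)\,\alpha^{1/2}\left\{\ln\!\left[(1-P^2)\alpha^{3/2}\right]+B+o(1)\right\}. \tag{2}
$$

The constants $A$ and $B$ are given by explicit one-dimensional kernels, with $0.0643<A<0.0661$. We compare all pairing channels and identify the leading one. We also show that $C\propto(1-P^2)^{5/2}\alpha^5$ for the Hamiltonian of Ref. [4], so the maximum reported there can at most be a local one. For the unpolarized gas with isotropic coupling we obtain $C\simeq\frac{32}{35}\alpha^5$.

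Section II introduces the model. Section III derives the induced interaction and finds its largest eigenvalue. Section IV gives our conclusions, and the Appendix evaluates the constants.

## II. The Model

With $\hbar=k_B=1$, the Hamiltonian is

$$
H=\sum_{\mathbf k}c^\dagger_{\mathbf k}\left[\frac{k^2}{2m}-\mu-\mathbf b(\mathbf k)\cdot\boldsymbol\sigma\right]c_{\mathbf k}
+g\int d^3r\,\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow . \tag{3}
$$

To the order needed in the induced interaction, $g=4\pi a/m$. We consider three gauge fields:

$$
\mathbf b=(\lambda k_x,\lambda k_y,h), \tag{4a}
$$

$$
\mathbf b=(\lambda|\mathbf k|\cos\varphi_{\mathbf k},\ \lambda|\mathbf k|\sin\varphi_{\mathbf k},\ h), \tag{4b}
$$

$$
\mathbf b=\lambda\mathbf k . \tag{4c}
$$

Here $\varphi_{\mathbf k}$ is the azimuth of $\mathbf k$. Equation (4a) is Rashba coupling with a Zeeman field, and is our main subject. Equation (4b) is the form used in Ref. [4], up to a spin rotation. Equation (4c) is isotropic (Weyl) coupling.

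The two bands have energies $k^2/2m\mp\Omega$, with $\Omega=|\mathbf b|$. The spinor of the lower band is $u_{\mathbf k}=(\cos\frac{\theta_{\mathbf k}}2,\ e^{i\varphi_{\mathbf k}}\sin\frac{\theta_{\mathbf k}}2)$, where $\theta_{\mathbf k}$ is the polar angle of $\mathbf b$. We set $k_\lambda=m\lambda$ and $\alpha=k_\lambda/k_F$.

For Rashba coupling at large $\alpha$, only the lower band is occupied and the Fermi surface is a torus [9]. Write the Fermi energy, measured from the band bottom, as $E_F=\kappa^2/2m$. Completing the square in $\Omega$ gives the exact form

$$
\xi_{\mathbf k}=\frac{\kappa^2}{2m}(X^2+Z^2-1),\qquad X=\frac{\Omega-m\lambda^2}{\lambda\kappa},\qquad Z=\frac{k_z}{\kappa}. \tag{5}
$$

On the Fermi surface, $(X,Z)=(\cos\vartheta,\sin\vartheta)$. We have $k_\perp dk_\perp=(k_\lambda+\kappa X)\kappa\,dX$ and $\langle\sigma_z\rangle=h/\Omega$. The density, polarization and density of states are therefore

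$$
n=\frac{k_\lambda\kappa^2}{4\pi},\qquad P=\frac{h}{m\lambda^2},\qquad N=\frac{mk_\lambda}{2\pi}. \tag{6}
$$

Let $s=\sqrt{1-P^2}$. The center of the tube is a ring of radius $K=sk_\lambda$, on which $\sin\theta_{\mathbf k}=s$. Near this ring $k_\perp=K[1+\epsilon X+O(\epsilon^2X^2)]$, where

$$
\epsilon=\frac{\kappa}{s^2k_\lambda}=\sqrt{\frac{4}{3\pi}}\ \frac{1}{s^2\alpha^{3/2}} \tag{7}
$$

is our small parameter. All error estimates below are at fixed $P<1$.

## III. The triplet pairing gaps

### A. Direct and induced interactions

For two states of either band, define $[1,2]=u_{1\uparrow}u_{2\downarrow}-u_{1\downarrow}u_{2\uparrow}$. The antisymmetrized contact vertex is $g[1,2]^*[3,4]$. Through second order, the irreducible vertex for $(\mathbf k',-\mathbf k')\to(\mathbf k,-\mathbf k)$ is

$$
\Gamma=g[\mathbf k,-\mathbf k]^*[\mathbf k',-\mathbf k']+U(\mathbf k,\mathbf k')-U(\mathbf k,-\mathbf k'), \tag{8}
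$$

where

$$
U(\mathbf k,\mathbf k')=-g^2\sum_{\rm bands}\int\frac{d^3p}{(2\pi)^3}\,L\,w,\qquad
L=\frac{f_{\mathbf p}-f_{\mathbf p'}}{\xi_{\mathbf p'}-\xi_{\mathbf p}}\ge0, \tag{9}
$$

$$
w=[\mathbf k,\mathbf p']^*\,[\mathbf k',\mathbf p]\,[-\mathbf k,\mathbf p]^*\,[-\mathbf k',\mathbf p'] . \tag{10}
$$

Here $\mathbf p'=\mathbf p+\mathbf k'-\mathbf k$, $f$ is the occupation at zero temperature, and $|w|\le1$. This is the three-dimensional form of the vertex of Refs. [5,6]. It contains all four Kohn-Luttinger diagrams, and it reduces to the interaction of Ref. [3] at $\lambda=0$.

For $h\ne0$, the energies and $w$ are analytic in $\lambda^2$ near $\lambda=0$. The vertex therefore has no term linear in $\lambda$. The small-$\alpha$ formula of Ref. [4] has such a term, and we do not use it.

For the fields (4a) and (4b), write the gap as $\Delta(\mathbf k)=e^{-i\varphi_{\mathbf k}}D(\mathbf k)$. Fermi statistics requires $D(-\mathbf k)=D(\mathbf k)$. Since $[\mathbf k,-\mathbf k]=-e^{i\varphi_{\mathbf k}}\sin\theta_{\mathbf k}$, the first term of Eq. (8) acts only on the single function $D\propto\sin\theta_{\mathbf k}$. This is the direct channel.

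For $a<0$ the direct channel has a first-order coupling and orders first, as noted in Ref. [4]. For $a>0$ it is repulsive, and induced pairing is the leading instability. On the functions orthogonal to the direct channel, the gap equation reduces to

$$
\Lambda\,\Delta(\mathbf k)=-\int\frac{d^3k'}{(2\pi)^3}\,\delta(\xi_{\mathbf k'})\,U(\mathbf k,\mathbf k')\,\Delta(\mathbf k'). \tag{11}
$$

The largest eigenvalue defines $C$, which is independent of the sign of $a$. For $a\to0^+$ it gives $\ln(E_F/T_c)\simeq1/\Lambda$, with self-energy effects entering at higher order [10]. We always take this limit first, and then let $\alpha$ grow.

### B. Interaction induced on the toroidal Fermi surface

In this subsection $k,k',p,p'$ denote the moduli of the transverse momenta. Let $\varphi=\varphi_{\mathbf k}-\varphi_{\mathbf k'}$ and $\gamma=\varphi_{\mathbf p'}-\varphi_{\mathbf p}$. The transverse momentum transfer $q$ obeys

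$$
q^2=k^2+k'^2-2kk'\cos\varphi=p^2+p'^2-2pp'\cos\gamma . \tag{12}
$$

We use $p$ and $p'$ as integration variables. Each allowed pair corresponds to two mirror-image triangles, and $d^2p=dp\,dp'/|\sin\gamma|$ for each.

We first bound the states far from the ring. Equation (12) gives

$$
\frac{|d\varphi|}{|\sin\gamma|}=\frac{2pp'\,d(q^2)}{\sqrt{[q^2-(k-k')^2][(k+k')^2-q^2][q^2-(p-p')^2][(p+p')^2-q^2]}} . \tag{13}
$$

The integral of this expression is a complete elliptic integral. It is bounded apart from logarithmic singularities at $p+p'=k+k'$ and $|p-p'|=|k-k'|$. Its average with the weight $L$ is thus $O(\ln\epsilon^{-1})$.

One of the two internal states is occupied. If the other has $|X|>\epsilon^{-1/2}$, then $L=O(m/\kappa^2X^2)$. These states contribute $O(\epsilon^{1/2}\ln\epsilon^{-1})$ in units of the scale $\Lambda_0$ defined in Eq. (22). The upper band lies at least $m\lambda^2/2$ above the band bottom and contributes $O(\epsilon)$. Both estimates bound the modulus of the kernel, so they hold in every channel.

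For the remaining states, all four radii equal $K[1+O(\epsilon^{1/2})]$. Up to $O(\epsilon^{1/2})$ we may then put $[1,2]=\frac s2(e^{i\varphi_2}-e^{i\varphi_1})$. This gives $w=s^4e^{-i\varphi}w_0$, with

$$
w_0=\sin\frac{\varphi_{\mathbf p'}-\varphi_{\mathbf k}}2\,
\sin\frac{\varphi_{\mathbf p}-\varphi_{\mathbf k'}}2\,
\cos\frac{\varphi_{\mathbf p}-\varphi_{\mathbf k}}2\,
\cos\frac{\varphi_{\mathbf p'}-\varphi_{\mathbf k'}}2 . \tag{14}
$$

The phase $e^{-i\varphi}$ is absorbed when we pass from $\Delta$ to $D$. By Eq. (13), the error of this replacement is again $O(\epsilon^{1/2}\ln\epsilon^{-1})$.

Define $W(\varphi)=\sum w_0/|\sin\gamma|$, summed over the two triangles. This function is even in $\varphi$. Let $\psi$ be the deviation of $\varphi$ from $\pi$, and set $\psi_0=\epsilon^{1/8}$. There are three regions.

*(i) Generic angles,* $|\varphi|>\epsilon^{1/4}$ and $|\psi|>\psi_0$. Here the four radii may be set equal. The transverse vectors are then $(\mathbf p,\mathbf p')=(\mathbf k,\mathbf k')$ or $(-\mathbf k',-\mathbf k)$. Both choices give $w_0=-\sin^2(\varphi/2)$ and $|\sin\gamma|=|\sin\varphi|$, so

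$$
W=-|\tan(\varphi/2)| . \tag{15}
$$

*(ii) Forward scattering,* $|\varphi|<\epsilon^{1/4}$. With $\omega=\varphi_{\mathbf p}-\varphi_{\mathbf k}$, we have $w_0\simeq\frac14\sin^2\omega$ and

$$
W\simeq K\int_0^{2\pi}d\omega\,\frac{\sin^2\omega}{4}\,\delta\big(p'-p-(k'-k)\cos\omega+K\varphi\sin\omega\big).
$$

This peak is nonnegative. Its weight does not depend on the radii:

$$
\int\frac{d\varphi}{2\pi}\,W=\int_0^{2\pi}\frac{d\omega}{2\pi}\,\frac{|\sin\omega|}{4}=\frac1{2\pi}. \tag{16}
$$

*(iii) Backscattering,* $|\psi|<\psi_0$. Here $w_0\simeq-1$. Equation (12) gives $\sin^2\gamma\simeq\psi^2+4\eta$, where $\eta=(p+p'-k-k')/K$. For either sign of $\eta$, integration over the range where the root is real gives

$$
W\simeq-\frac{2}{\sqrt{\psi^2+4\eta}},\qquad
\int\frac{d\psi}{2\pi}\,W=-\frac2\pi\ln\frac{\psi_0}{\sqrt{|\eta|}} . \tag{17}
$$

The corrections in these regions are controlled by $\epsilon^{1/4}$, $\psi_0$ and $|\eta|/\psi_0^2=O(\epsilon^{1/4})$. They multiply at most the logarithms allowed by Eq. (13). Their integrated modulus therefore vanishes as $\epsilon\to0$.

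The total angular momentum $j\equiv j_z$ is conserved, so we take $D=e^{ij\varphi_{\mathbf k}}d(\vartheta)$. Because $D$ is even, $d$ has parity $(-1)^j$ under $k_z\to-k_z$. In region (i) we need

$$
\int_{\psi_0}^{\pi}d\psi\,\cos j\psi\,\cot\frac\psi2=2\ln\frac2{\psi_0}-h_j+o(1),
$$

where

$$
h_j=\int_0^\pi d\psi\,(1-\cos j\psi)\cot\frac\psi2 . \tag{18}
$$

For $j\ge0$, $h_{j+1}-h_j=\int_0^\pi[\sin j\psi+\sin(j+1)\psi]\,d\psi>0$. Hence $h_j$ increases strictly with $|j|$, and $h_1=2$, $h_2=4$, $h_3=14/3$. When the three regions are added, $\psi_0$ cancels. At fixed $j$ we obtain

$$
\int\frac{d\varphi}{2\pi}\,W\cos j\varphi=\frac1\pi\left\{\frac12-(-1)^j\left[\ln\frac4{|\eta|}-h_j\right]\right\}+o(1). \tag{19}
$$

The remaining integrals run over the cross section of the tube. Let $X$ and $X'$ be the radial coordinates of $\mathbf p$ and $\mathbf p'$, and define

$$
Q=X+X',\qquad c=\cos\vartheta+\cos\vartheta',\qquad \zeta=\sin\vartheta-\sin\vartheta' .
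$$

Then $\eta\simeq\epsilon(Q-c)$ and $dp\,dp'\,dp_z\simeq(\kappa^3/s^2)\,dQ\,dX\,dZ$. The factor $L$ is even in $X$. Its integral at fixed $Q$ is therefore the two-dimensional Lindhard function [11] at momentum transfer $(Q,\zeta)$:

$$
\int dX\,dZ\,L=\frac{2\pi m}{\kappa^2}\,l\big(\sqrt{Q^2+\zeta^2}\big),\qquad
l(y)=1-{\rm Re}\sqrt{1-4/y^2}. \tag{20}
$$

The Fermi-surface measure in Eq. (11) is $N\,d\varphi'\,d\vartheta'/(2\pi)^2$, up to a relative correction $O(\epsilon)$. Collecting the factors, the operator in channel $j$ is

$$
\frac{\mathcal K_j}{\Lambda_0}=\frac12\,\mathcal E-(-1)^j\left[\left(\ln\frac4\epsilon-h_j\right)\mathcal E-\mathcal M\right]+o(1), \tag{21}
$$

where

$$
\Lambda_0=\frac{Ng^2m\kappa s^2}{\pi^3}=\frac{16}{\sqrt3\,\pi^{5/2}}\,s^2\alpha^{1/2}(k_Fa)^2 . \tag{22}
$$

The operators $\mathcal E$ and $\mathcal M$ act with the measure $d\vartheta'/2\pi$. Their kernels are bounded and contain no parameters:

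$$
\mathcal E=\frac14\int dQ\,l=E(\zeta/2),\qquad
\mathcal M=\frac14\int dQ\,l\,\ln|Q-c| . \tag{23}
$$

Here $E$ is the complete elliptic integral of the second kind, written as a function of its modulus. The evaluation of $\mathcal E$ follows from the representation

$$
l(y)=\int_0^{\pi/2}d\beta\,\sin\beta\ \Theta\!\left(\frac{2}{\sin\beta}-y\right). \tag{24}
$$

### C. P-wave triplet pairing at strong Rashba coupling

The logarithm in Eq. (21) multiplies $+\mathcal E$ for odd $j$ and $-\mathcal E$ for even $j$. Let $e_*$ be the largest eigenvalue of $\mathcal E$ on functions odd in $k_z$. The Appendix shows that

$$
0.1218<e_*<0.125,\qquad -\mathcal E<0.04\ \ \text{on functions even in }k_z . \tag{25}
$$

Since $E$ decreases with its modulus, the odd part of the kernel is positive when $k_z,k_z'>0$. By the Perron-Frobenius theorem, $e_*$ is nondegenerate, and its normalized eigenfunction $d_*$ has the sign of $k_z$.

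Equation (21) holds at fixed $j$, so we must also exclude values of $j$ that grow as $\epsilon\to0$. Consider the function equal to $-2/|\psi|$ for $\sqrt\epsilon<|\psi|<1$ and zero elsewhere. By Eqs. (15)–(17), $W$ differs from it by a remainder whose integrated modulus is $O(1+|\ln|Q-c||)$. This bound is integrable against $l$. Hence, uniformly in $j$,

$$
\frac{\mathcal K_j}{\Lambda_0}=-(-1)^jI_j\,\mathcal E+O(1),\qquad
I_j=2\int_{\sqrt\epsilon}^1\frac{\cos j\psi}{\psi}\,d\psi . \tag{26}
$$

Here $I_0=\ln\epsilon^{-1}$, and $I_j=\max\{0,\ln(1/\epsilon j^2)\}+O(1)$ for $j\neq0$. The channels can now be compared.

- For even $j$, the eigenvalues are at most $\Lambda_0[0.04\ln\epsilon^{-1}+O(1)]$. Removing the direct channel at $j=0$ can only lower the largest of them.
- For odd $j$, the largest eigenvalue is $\Lambda_0[e_*I_j+O(1)]$. The maximum over all channels is therefore reached at an odd $j$ that stays bounded as $\epsilon\to0$.
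- For bounded odd $j$, first-order perturbation theory in $\mathcal M$ applied to Eq. (21) gives

$$
\frac{\Lambda_j}{\Lambda_0}=e_*\left(\ln\frac4\epsilon+\frac12-h_j\right)-\langle d_*|\mathcal M|d_*\rangle+o(1). \tag{27}
$$

The smallest $h_j$ among odd $j$ is $h_{\pm1}=2$, so $j=\pm1$ is the leading channel. Inserting Eqs. (7) and (22) gives Eq. (2), with

$$
A=\frac{16\,e_*}{\sqrt3\,\pi^{5/2}},\qquad
B=\ln\big(2\sqrt{3\pi}\big)-\frac32-\frac{\langle d_*|\mathcal M|d_*\rangle}{e_*}. \tag{28}
$$

The pure $p_z$ function $d=\sqrt2\sin\vartheta$ gives an explicit variational bound. For this function the Appendix finds $\langle\mathcal E\rangle=0.1219$ and $\langle\mathcal M\rangle=0.528\,\langle\mathcal E\rangle$. For all sufficiently large $\alpha$, it follows that

$$
C\ \ge\ 0.0643\,(1-P^2)\,\alpha^{1/2}\,\ln\!\left[0.80\,(1-P^2)\,\alpha^{3/2}\right]. \tag{29}
$$

The leading coefficient is within 3% of the exact one. As an illustration, at $\alpha=10$ and $P=0.3$ we have $\epsilon\simeq0.02$, and the right side equals $0.58$. This is about eight times the ceiling $0.075$ that applies without a gauge field.

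For $j=1$ the gap is $\Delta(\mathbf k)\propto d_*$, and the pair wave function is proportional to

$$
d_*\left[\frac{1+P}2\,|{\uparrow\uparrow}\rangle-\frac s2\,e^{i\varphi_{\mathbf k}}\big(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle\big)-\frac{1-P}2\,e^{2i\varphi_{\mathbf k}}|{\downarrow\downarrow}\rangle\right]. \tag{30}
$$

This is $p_z$ pairing of the majority species, with singlet and minority-spin admixtures. It has line nodes on the inner and outer equators of the torus. The state $j=-1$ is obtained by multiplying by $e^{-2i\varphi_{\mathbf k}}$, and is degenerate with it to the accuracy of Eq. (2).

The logarithm comes from backscattering across the ring, where the Fermi sea and its translate by $2K$ are tangent. The resulting state differs from the $p_x\pm ip_y$ form adopted in Ref. [4], and from the $j_z=\pm2$ state of the two-dimensional gas [6].

### D. Gauge fields with a spherical spectrum

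For the field (4b), Eq. (5) holds without the term $Z^2$. The Fermi sea is a thin shell of radius $K=sk_\lambda$ and thickness $2\kappa/s$, and $P\to h/m\lambda^2$. The same holds for the field (4c), with $s=1$. To leading order,

$$
n=\frac{sk_\lambda^2\kappa}{\pi^2},\qquad N=\frac{msk_\lambda^2}{\pi^2\kappa},
$$

where $N$ counts both Fermi spheres.

Now let $p$, $p'$ and $q$ be three-dimensional moduli. We use $d^3p=pp'\,dp\,dp'\,d\chi/q$, where $\chi$ is the azimuth of $\mathbf p$ about $\mathbf k'-\mathbf k$. Write $q=2Kt$, where $t$ is the sine of half the scattering angle. For $0<t<1$ the radial integral tends to

$$
\int dp\,dp'\,L=\frac{4m}{s^2}\int_{-1}^1\frac{dX}{X}\ln\frac{1+X}{1-X}=\frac{2\pi^2m}{s^2}.
$$

Thus $U=-g^2mk_\lambda^2\,\overline w/2q$, where the bar denotes the average over $\chi$. Eliminating $\kappa$ gives

$$
-NU=12\,s\,\alpha^5(k_Fa)^2\,\frac{\overline w}{t}\,[1+o(1)]. \tag{31}
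$$

This kernel acts with the normalized measure on the unit sphere. It is the same on both Fermi spheres, so only gaps that are equal on the two contribute at this order.

The convergence also holds for the eigenvalues. Since $|w|\le1$ and the radial integral is bounded, the rescaled kernel is bounded by a constant times $1/t$. The region $t<t_0$ then has operator norm $O(t_0)$. The rest converges in Hilbert-Schmidt norm by dominated convergence.

*The Hamiltonian of Ref. [4].* Here the kernel for $D$ contains $s^4w_0$, with $w_0$ given by Eq. (14). Therefore

$$
C=12\,c_0\,(1-P^2)^{5/2}\,\alpha^5\,[1+o(1)]. \tag{32}
$$

The number $c_0$ is the largest eigenvalue of the parameter-free kernel $\overline{w_0}/t$, on even functions orthogonal to constants. We have not evaluated it, but we now show that it is positive.

As $t\to0$, $\overline{w_0}$ tends to the average of $\frac14\sin^2(\varphi_{\mathbf p}-\varphi_{\mathbf k})$ over a great circle through $\mathbf k$. This average is positive unless the circle is a meridian. Choose a direction $\hat{\mathbf k}_0$ away from the poles and the equator. Let $D=1$ on caps of radius $r$ around $\pm\hat{\mathbf k}_0$, let $D=-1$ on their mirror images in $k_z$, and let $D=0$ elsewhere.

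This function is even, and it is orthogonal to the direct channel. Scattering within a cap contributes a positive term of order $r^3$ to the quadratic form. Scattering between caps contributes $O(r^4)$. The form is therefore positive for small $r$, and $c_0>0$.

*Isotropic coupling.* For the field (4c), we choose the partner of each state to be its time reverse. The gap is then an even function, and

$$
w=[\mathbf k,\mathbf p']^*[\mathbf k',\mathbf p]\,\langle u_{\mathbf p}|u_{\mathbf k}\rangle\langle u_{\mathbf k'}|u_{\mathbf p'}\rangle .
$$

Quantize spin along $\mathbf k'-\mathbf k$ and set $x_\pm=\sqrt{(1\pm t)/2}$. The four spinors are

$$
u_{\mathbf k'}=(x_+,x_-),\quad u_{\mathbf k}=(x_-,x_+),\quad u_{\mathbf p'}=(x_+,x_-e^{i\chi}),\quad u_{\mathbf p}=(x_-,x_+e^{i\chi}).
$$

Multiplying out gives

$$
w=-\left[t+\tfrac i2(1-t^2)\sin\chi\right]^2,\qquad \overline w=\tfrac18(1-t^2)^2-t^2 . \tag{33}
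$$

For total angular momentum $J$, the eigenvalue of $\overline w/t$ is

$$
2\int_0^1dt\,P_J(1-2t^2)\,\overline w
=\frac{1}{4(2J+1)}\left[1+\frac{10}{(2J-1)(2J+3)}+\frac{9}{(2J-3)(2J-1)(2J+3)(2J+5)}\right].
$$

This is negative for $J=0$, and positive and decreasing for $J\ge2$. Only even $J$ are allowed, so $J=2$ leads, with eigenvalue $8/105$. Hence

$$
C=\frac{32}{35}\,\alpha^5\,[1+o(1)]. \tag{34}
$$

## IV. Conclusions

We have shown that spin-orbit coupling can multiply the second-order induced pairing constant of a three-dimensional Fermi gas by an arbitrarily large factor, at any fixed polarization $P<1$. For Rashba coupling the growth is given by Eq. (2), and the leading state is the polar doublet $j_z=\pm1$. For the Hamiltonian of Ref. [4], Eq. (32) replaces a reported gain of about 15% in the coupling by growth as $\alpha^5$.

These are statements about the coefficient of $(k_Fa)^2$. At finite $a$ the expansion requires at least $|g|N\ll1$, which means $2\alpha k_F|a|\ll1$ for Rashba coupling. The gap remains exponentially small in this range, and we make no prediction near a Feshbach resonance. The induced state is the leading instability for $a>0$, while for $a<0$ the direct channel preempts it. The splitting of the $j_z=\pm1$ doublet by the Zeeman field, and the combination selected below $T_c$, remain to be determined.

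## Appendix: Evaluation of the constants

**Bounds on $\mathcal E$.** Let $z=\sin\vartheta$, $z'=\sin\vartheta'$, $x=(z-z')/2$ and $b_n=\binom{2n}{n}4^{-n}$. Then

$$
E(x)=\frac\pi2\left[1-\sum_{n\ge1}\frac{b_n^2}{2n-1}\,x^{2n}\right].
$$

With $v_\pm=(\vartheta\pm\vartheta')/2$, we have $x=\cos v_+\sin v_-$ and $zz'=1-\cos^2v_+-\sin^2v_-$. Averaging over the angles gives

$$
\langle x^{2n}\rangle=b_n^2,\qquad \langle zz'x^{2n}\rangle=-\frac{n\,b_n^2}{n+1}.
$$

For the trial function $\sqrt2\,z$, therefore,

$$
\langle\mathcal E\rangle=\pi\sum_{n\ge1}t_n,\qquad t_n=\frac{n\,b_n^4}{(2n-1)(n+1)} . \tag{A1}
$$

The first eight terms sum to $0.038473$, and the rest to $0.000325$. This gives $e_*\ge\langle\mathcal E\rangle=0.12189$.

For the upper bounds, note that the kernel $x^{2n}$ has Hilbert-Schmidt norm $b_{2n}$. Its odd part has norm at most $b_{2n}/\sqrt2$. Summing through $n=6$, and using $b_n^2<1/\pi n$ for the remainder, we find

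$$
S=\sum_{n\ge2}\frac{b_n^2\,b_{2n}}{2n-1}<0.0241 .
$$

In the odd sector, the $n=1$ term of $2E/\pi$ is $zz'/8$, with eigenvalue $1/16$. Hence $e_*\le\frac\pi2\left(\frac1{16}+\frac S{\sqrt2}\right)<0.125$.

In the even sector, the first two terms of $-2E/\pi$ are $-1+(z^2+z'^2)/16$. In the orthonormal basis $\{1,\sqrt8(z^2-\frac12)\}$, this kernel has diagonal entries $-15/16$ and $0$, and off-diagonal entry $1/(16\sqrt8)$. Its largest eigenvalue is below $1/1920$. Hence $-\mathcal E\le\frac\pi2\left(\frac1{1920}+S\right)<0.04$, which completes Eq. (25).

**The trial value of $\mathcal M$.** For $0\le\sigma<1$, define

$$
T(\sigma)=\frac12\left\langle zz'\int dQ\,l\,|Q-c|^{-\sigma}\right\rangle .
$$

Then $T(0)=\langle\mathcal E\rangle$ and $T'(0)=-\langle\mathcal M\rangle$. By Eq. (24), $l$ is a superposition of discs of radius $\rho=2/\sin\beta$. Each disc has the planar Fourier transform $\rho J_1(\rho r)/2\pi r$, where $\mathbf r=(r_1,r_2)$. We use

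$$
\int dQ\,e^{iQr_1}|Q|^{-\sigma}=2\Gamma(1-\sigma)\sin\frac{\pi\sigma}2\,|r_1|^{\sigma-1},\qquad
\left\langle zz'e^{i(cr_1+\zeta r_2)}\right\rangle=\frac{r_2^2}{r^2}J_1(r)^2 .
$$

Integrating over the direction of $\mathbf r$ gives

$$
T(\sigma)=\frac{\pi^{3/2}\,\Gamma(1-\sigma)}{\Gamma(1-\frac\sigma2)\,\Gamma(\frac{3+\sigma}2)}
\int_0^{\pi/2}d\beta\,\sin\beta\int_0^\infty dr\,r^{\sigma}\,\frac{\rho J_1(\rho r)}{2\pi r}\,J_1(r)^2 . \tag{A2}
$$

For $\rho>2$, the radial integral can be evaluated term by term [12] using

$$
J_1(r)^2=\sum_{n\ge1}(-1)^{n-1}\frac{n\,b_n}{(n+1)\,n!^2}\,r^{2n}.
$$

The moments are understood by analytic continuation. After the $\beta$ integration, each power $r^\tau$ is replaced by

$$
M(\tau)=\frac{\Gamma(\frac{1+\tau}2)^2}{4\sqrt\pi\,\Gamma(\frac{3-\tau}2)\,\Gamma(1+\frac\tau2)},\qquad \tau=2n+\sigma .
$$

At $\sigma=0$ this reproduces Eq. (A1). Differentiating at $\sigma=0$ gives

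$$
-\frac{\langle\mathcal M\rangle}{\langle\mathcal E\rangle}=\gamma_E-1+\ln2+\frac{\sum_nt_n\nu_n}{\sum_nt_n},\qquad
\nu_n=\Psi(n+\tfrac12)+\tfrac12\Psi(n-\tfrac12)-\tfrac12\Psi(n+1). \tag{A3}
$$

Here $\gamma_E$ is Euler's constant and $\Psi$ is the digamma function. The first eight terms of $\sum t_n\nu_n$ give $-0.03182$. For the remainder, $t_n\simeq[2\pi^2(n+\frac13)^3]^{-1}$ and $\nu_n\simeq\ln(n-\frac34)$, which gives $0.00084$. Thus $\langle\mathcal M\rangle/\langle\mathcal E\rangle=0.528$. The constant inside the logarithm of Eq. (29) is then $2\sqrt{3\pi}\,e^{-3/2-0.528}=0.808$, which we rounded down.
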